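\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{High pseudomoments of the Riemann zeta function in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi_k(N)$ be the $2k$th moment of the $N$th partial sum of $\zeta(s)$ on the critical line. We prove an asymptotic formula for $\Psi_k(N)$ as $k\to\infty$ through real values, with no restriction on the relative size of $k$ and $N$. The main term is the maximum of an entropy functional, divided by the square root of a determinant. We deduce explicit asymptotics for $\Psi_k(N)^{1/(2k)}$ in the whole range, which solves a problem of Brevig and Heap. We also determine the upper and lower limits of $\Psi_k(N)/(\log N)^{k^2}$ up to a factor tending to $1$ as $k\to\infty$.
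\end{abstract}

\maketitle

\section{Introduction}
The $2k$th moment of $\zeta(1/2+it)$ on $[T,2T]$ is expected to behave like a constant times $(\log T)^{k^2}$. Predictions for the large values of $\zeta$ depend on how this constant decays with $k$, and on what happens when $k$ grows with $T$. The same questions can be asked about the pseudomoments
\[\Psi_k(N):=\lim_{T\to\infty}\frac1T\int_0^T\Big|\sum_{n\le N}n^{-1/2-it}\Big|^{2k}dt=\E\Big|\sum_{n\le N}\frac{z(n)}{\sqrt n}\Big|^{2k}.\]
Here $z$ is completely multiplicative, and $(z(p))_{p\le N}$ is distributed according to Haar measure $\mathbb P$ on the torus $\mathbb T^{\pi(N)}$. Only $\lfloor N\rfloor$ matters, so we take $N>2$ to be half an odd integer.

Conrey and Gamburd \cite{CG} proved that $\Psi_k(N)\sim A_k\gamma_k(\log N)^{k^2}$ for fixed integers $k$, where $\gamma_k$ is the volume of a polytope and
\[A_k:=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\ge0}\frac{d_k(p^j)^2}{p^j},\qquad d_k(p^j):=\binom{j+k-1}{j}.\]
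The order of magnitude is $(\log N)^{k^2}$ for each fixed $k>0$, by \cite{BHS} and \cite{Ger}. For large real $k$, Bondarenko, Brevig, Saksman, Seip, and Zhao \cite[Thm.~1]{BBSSZ} placed the lower and upper limits of $\Psi_k(N)/(\log N)^{k^2}$ between
\[\exp\big(-(2+o(1))k^2\log k\big)\quad\text{and}\quad\exp\big(-(1+o(1))k^2\log k\big).\]
Brevig and Heap \cite{BH} sharpened this to $\exp(-k^2\log k-k^2\log\log k+O(k^2))$. Their lower bound is uniform for $k\le c\sqrt{\log\log N}$ and their upper bound for $k\le c\log N/\log\log N$. Further uniform bounds appear in \cite{AHZ}, and Harper \cite{Har} treated the sum without the weight $n^{-1/2}$. These estimates leave a factor $e^{O(k^2)}$ undetermined.

We will find $\Psi_k(N)$ up to a factor $1+o(1)$ as $k\to\infty$, whatever the size of $N$. Throughout, $q=p^j$ runs over the powers of the primes $p\le N$. For a bounded sequence $a=(a_q)$, set
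\[F_a(s):=\exp\sum_q\frac{a_q}{jq^s}=\sum_n\frac{f_a(n)}{n^s},\qquad Z_x(a):=\sum_{n\le x}\frac{f_a(n)}{\sqrt n},\qquad W_d(a):=\frac{Z_{N/d}(a)}{\sqrt d\,Z_N(a)}.\]
We write $Z=Z_N$ and identify $z$ with $(z(q))$, so that $\Psi_k(N)=\E|Z(z)|^{2k}$. For a probability measure $\nu$ on the torus, let $\hat\nu_q:=\int z(q)\,d\nu$. Let $\Ent(\nu|\nu'):=\int\log(d\nu/d\nu')\,d\nu$ be the relative entropy, and $\Ent(\nu):=\Ent(\nu|\mathbb P)$. Define
\[\Phi(\nu):=\log|Z(\hat\nu)|-\frac{\Ent(\nu)}{2k},\qquad \M:=\max_{\hat\nu\ge0}e^{2k\Phi(\nu)}.\]
Given summable weights $w_q\ge0$, let $\nu_w$ be the product measure with density proportional to $\exp(2k\sum_qw_q\mre z(q)/j)$. We shall see that a maximizer $\nu_*$ satisfies
\begin{equation}\label{EL}
\nu_*=\nu_{w^*},\qquad\text{where }w^*_q:=W_q(a^*)\text{ and }a^*:=\hat\nu_*.
\end{equation}
These equations involve only integrals over a single circle. Finally, let $\Sigma^{\rm re}$ and $\Sigma^{\rm im}$ be the covariance matrices under $\nu_*$ of the variables $\mre z(q)/j$ and $\mim z(q)/j$, and set
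\[K_{qq'}:=W_{qq'}(a^*)-W_q(a^*)W_{q'}(a^*),\qquad \D:=\det(I-2kK\Sigma^{\rm re})\det(I+2kK\Sigma^{\rm im}).\]
The determinants are finite, since $K_{qq'}=0$ unless $q,q'\le N$.

\begin{theorem}\label{main}
As $k\to\infty$ through real values, we have, uniformly for all $N>2$,
\[\Psi_k(N)=(1+o(1))\,\frac{\M}{\sqrt{\D}}.\]
\end{theorem}

The size of the main term depends on $u:=\log N/\log k$. Set
\[G(\beta):=\log\|F_z(\beta)\|_{2k}=\frac1{2k}\sum_{p\le N}\log\sum_{j\ge0}\frac{d_k(p^j)^2}{p^{2j\beta}},\]
and let $\beta=1/2+\sigma$ solve $-G'(\beta)=\log N$. Let $\nu_0$ be the measure $\nu_w$ with $w_q=q^{-\beta}$, put $a^0:=\hat\nu_0$, and define $B>0$ by $B^2:=\sum_qa^0_qq^{-\beta}\log p\log q$. We write $P(n)$ for the largest prime factor of $n$ and $\rho$ for Dickman's function.

\begin{theorem}\label{size}
The following hold uniformly as $k\to\infty$.

{\rm(a)} If $u\ge(\log\log k)^2$, then
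\[\D\sim\frac{G''(\beta)}{\sigma^2B^4}\qquad\text{and}\qquad\Psi_k(N)^{1/(2k)}\sim\N:=\frac{N^\sigma e^{G(\beta)}}{\sqrt{2\pi}\,\sigma B}.\]

{\rm(b)} If $u\le(\log\log k)^2$, then
\[\Psi_k(N)^{1/(2k)}\sim\sum_{n\le N,\ P(n)\le k}n^{-1/2},\]
and this is asymptotic to $2\rho(u)\sqrt N$ if also $N\to\infty$.
\end{theorem}

Brevig and Heap \cite{BH} asked for the smallest $k=k(N)$ with $\Psi_k(N)^{1/(2k)}\gg\sqrt N$, and showed that $k=N^\varepsilon$ suffices. Since norms increase with $k$, part (b) shows that the bound holds if and only if $\log k\gg\log N$. At the other end of the range, we obtain a sharp form of the large $k$ estimate of \cite{BBSSZ}.

\begin{corollary}\label{constant}
As $k\to\infty$, the upper and lower limits of $\Psi_k(N)/(\log N)^{k^2}$ for $N\to\infty$ are both
\[(1+o(1))\,A_k\,e^{-5/3}\sqrt{\frac k8}\,\Big(\frac2{\pi k}\Big)^k\Big(\frac ek\Big)^{k^2}.\]
\end{corollary}

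For integers $k$, this is a relative of the formula of Canfield and McKay \cite{CM} for the volume of the Birkhoff polytope. We have no closed expression for $\M$ in general, but an explicit recursion finds it quickly. Set
\[\omega_d:=\frac{\rho(u-\log d/\log k)}{d\,\rho(u)}\quad(d\le N),\qquad\omega_d:=0\quad(d>N).\]

\begin{theorem}\label{iter}
Start from $w_q=q^{-\beta}$ in case {\rm(a)} and from $w_q=\omega_q$ in case {\rm(b)}, and iterate
\[w\longmapsto w+\frac{W(\hat\nu_w)-w}{\log k}.\]
For large $k$ the iterates converge to $w^*$, so the maximizer is unique. After $(\log k)^3$ or more steps, $e^{2k\Phi(\nu_w)}\sim\M$ uniformly in $N$.
\end{theorem}

All these results concern $k\to\infty$. We do not address asymptotics for fixed $k$.

The shape of Theorem~\ref{main} is that of Bolthausen's Laplace approximation for sums of independent vectors \cite{Bol} and of the maximum entropy formulas of Barvinok and Hartigan \cite{BaH}. Here the dimension is arbitrary, and the problem is almost degenerate, because $|Z|$ varies slowly under the measure preserving flow $z^t(n):=z(n)n^{-it}$. In case (a) we combine the saddle point method of Hildebrand and Tenenbaum \cite{HT} with tilting by a random Euler product, a device familiar from Harper's work. We integrate along the flow separately, in the manner of Faddeev and Popov. In case (b) the smooth numbers dominate, as in the work of Granville and Soundararajan \cite{GS} on character sums. There we use a covering argument from the theory of nonlinear large deviations \cite{Aug,CD}, followed by the Hubbard--Stratonovich transformation.

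Section~\ref{tools} contains the common tools. Sections~\ref{secA} and \ref{secB} treat the two cases, and Section~\ref{last} proves Corollary~\ref{constant} and Theorem~\ref{iter}. All limits are taken along an arbitrary sequence of pairs $(k,N)$ with $k\to\infty$, and $c,C$ denote positive constants that may change from line to line.

\section{Tilted product measures}\label{tools}
The maximum $\M$ is attained, by weak compactness and lower semicontinuity of the entropy. The measure $\nu_{w^*}$ has nonnegative Fourier coefficients, so it competes for the maximum. By convexity of the entropy, the initial slope of $2k\Phi$ on the segment from $\nu_*$ to $\nu_{w^*}$ is at least $\Ent(\nu_*|\nu_{w^*})$. This must vanish, which proves \eqref{EL}. For any $w$, with $a=\hat\nu_w$, we have
\begin{equation}\label{change}
d\mathbb P=\exp\Big(-\Ent(\nu_w)-2k\mre\sum_q\frac{w_q}j\big(z(q)-a_q\big)\Big)\,d\nu_w.
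\end{equation}
Under $\nu_w$, the angle $\theta\in[-\pi,\pi]$ of $z(p)$ has density proportional to $e^{-U_p}$, where
\[U_p(\theta):=2k\sum_jw_{p^j}\frac{1-\cos j\theta}j.\]
Integrating $U_p'(\theta)\sin(j\theta)e^{-U_p(\theta)}$ by parts gives, with $\Sigma^{\rm im}$ formed under $\nu_w$,
\begin{equation}\label{ward}
2k\sum_{q'}\Sigma^{\rm im}_{qq'}\,w_{q'}\log q'=a_q\log p.
\end{equation}

In this section $\beta=1/2+\sigma$ is any number in $(1/2,1]$. Put $\varphi(s):=4Ns^{-2}\sinh(s/(4N))$. Averaging Perron's formula over a range of cutoffs that contains no integer, we get
\begin{equation}\label{perron}
\frac{Z_{N/d}(a)}{\sqrt d}=\frac1{2\pi}\int_{\mathbb R}d^{-\beta-it}F_a(\beta+it)N^{\sigma+it}\varphi(\sigma+it)\,dt.
\end{equation}
The integral converges absolutely, because
\[|\varphi(\sigma+it)|\,dt\ll d\kappa(t):=\frac{dt}{|\sigma+it|(1+|t|/N)}.\]
For $a\ge0$, let $\mu_a$ be the complex measure of total integral $1$ proportional to the integrand with $d=1$. Then
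\begin{equation}\label{mu}
W_d(a)=\int d^{-\beta-it}\,d\mu_a,\qquad\frac{Z(a')}{Z(a)}=\int\exp\Big(\sum_q\frac{a'_q-a_q}{jq^{\beta+it}}\Big)d\mu_a.
\end{equation}
In particular, $K_{qq'}$ is the bilinear covariance of $q^{-\beta-it}$ and $q'^{-\beta-it}$ under $\mu:=\mu_{a^*}$.

For sequences indexed by $q$, we write
\[[a,b]:=\sum_q\frac{a_qb_q}{jq^\beta},\qquad\|b\|^2:=\sum_qv_q|b_q|^2,\qquad v_q:=q^{-\beta}\min(1,kp^{-\beta}).\]
Call $w$ \emph{regular} if $w_p\gg p^{-\beta}$ and $w_{p^j}\ll2^{-j/2}w_p$ whenever $p^\beta\le k$.

\begin{lemma}\label{subg}
Let $w$ be regular and $a=\hat\nu_w$. For every $b$ and every probability measure $\nu$,
\[\int e^{\mre[z-a,b]}\,d\nu_w\le e^{C\|b\|^2/k},\qquad|[\hat\nu-a,b]|^2\ll\|b\|^2\,\frac{\Ent(\nu|\nu_w)}k.\]
\end{lemma}

\begin{proof}
If $p^\beta\le k$, then $U_p(\theta)\asymp kw_p\theta^2$. Hence the angle of every $z(p)$ is sub-Gaussian with variance parameter $O(1/(1+kp^{-\beta}))$. By Cauchy--Schwarz, the part of $[z,b]$ belonging to $p$ is a function of this angle with squared Lipschitz constant $O(p^{-\beta}\sum_jp^{-j\beta}|b_{p^j}|^2)$. Independence gives the first bound. The second follows on applying
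$\int\psi\,d\nu\le\Ent(\nu|\nu_w)+\log\int e^\psi d\nu_w$
to $\psi=\mre[z-a,\zeta b]$ and optimizing over $\zeta\in\mathbb C$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{size} for large $u$}\label{secA}
Suppose that $u\ge(\log\log k)^2$, and let $\beta$ be the saddle point from the introduction. Set
\[y:=k^{1/\beta},\qquad\ell:=\log y+1/\sigma,\qquad m:=(\log N)/\ell,\qquad H:=\sigma B,\]
\[D(t):=\|q^{-it}-1\|^2\asymp\sum_pv_p\big(1-\cos(t\log p)\big).\]

\begin{lemma}\label{decay}
We have $1/2<\beta<1$, $m\to\infty$, $B^2\asymp m\ell^2$, and $\sqrt m\ll H\ll k$. For fixed $r\ge1$ we have $\sum_qv_q(\log q)^r\asymp m\ell^r$. For fixed $c>0$,
\begin{align}
e^{-cD(t)}&\ll(1+B|t|)^{-20}&&(|t|\le T_0:=\log^3N),\label{dec1}\\
\int_{|\tau|\ge T}e^{-cD(\tau-t)}d\kappa(\tau)&\ll\frac1{B(\sigma+T)}+\frac1{B\log^2N}&&(t\in\mathbb R,\ T\ge0).\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
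First let $\beta\in[1/2,1]$ be arbitrary. The function $|1-p^{-\beta}e^{i\theta}|^{-2k}$ decreases with $|\theta|$, and is $1+O(kp^{-\beta})$ for $p>y$. Comparing also its values at $\theta$ and $\pi-\theta$, we get $a^0_pp^{-\beta}\asymp v_p$ and $a^0_qq^{-\beta}\ll v_q$. Thus
\[-G'(\beta)=\sum_q\frac{a_q^0\log p}{q^\beta}\asymp\int_0^{\log N}g(x)\,dx,\qquad g(x):=\min\big(e^{(1-\beta)x},ke^{-2\sigma x}\big).\]
The integral is $\gg k\log N$ at $\beta=1/2$ and $\ll\log k$ at $\beta=1$, so the saddle point lies between these values. The maximum of $g$ is $g(\log y)=y/k$. At the saddle point there are two cases.

(i) If $\sigma\log y\le1$, then $\log N\asymp k\min(1/\sigma,\log N)$. Hence $m\asymp k$, and $g\asymp k$ on $[\log y,2\ell]$.

(ii) If $\sigma\log y>1$, then $m\asymp u\ll y/k$, and $\log N\asymp hy/k$ with $h:=\max(1/\sigma,1/(1-\beta))\in[4,\log y]$. So $g\asymp m\ell/h$ on an interval of length $h/2$ with an endpoint at $\log y$. Since $1-\beta=\log(y/k)/\log y$, we also get $\ell/h\ll\log(y/k)\ll\log m$ and $m\ll k$.

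In both cases $\sum_qv_q(\log q)^r\asymp\int_0^{\log N}g(x)x^{r-1}dx\asymp m\ell^r$, and the estimates for $B$ and $H$ follow. For $|t|\le1/\ell$, the primes with $\ell\ll\log p\le2\ell$ give $D(t)\gg B^2t^2$.

For $1/\ell\le|t|\le T_0$ we use a standard consequence of the Vinogradov--Korobov zero-free region (see \cite{HT} or \cite[Ch.~III.5]{Ten}): for fixed $A$, $2\le x_1<x_2$, and $|t|\le e^{Ax_1}$,
\[\sum_{x_1<\log p\le x_2}\frac{\log p}p\big(1-\cos(t\log p)\big)=\int_{x_1}^{x_2}(1-\cos tx)\,dx+O(x_1^{-3}).\]
In case (i), we apply it to dyadic intervals between $x_0:=\max(\log y,\sqrt\ell,1/|t|)$ and $2\ell$. This gives $D(t)\gg k\log(2\ell/x_0)$, whereas $\log(2+B|t|)\ll\log k+\log(\ell/x_0)$. In case (ii), it gives $D(t)\gg mh^2/\ell^2\gg m/\log^2m$, whereas $\log(2+B|t|)\ll\log\log N\ll\sqrt m$. This proves \eqref{dec1}.

The function $e^{-cD}$ is nonnegative and positive definite. Testing against a triangular function shows that its integral over any interval of length $T_0$ is at most $2\int_{-T_0}^{T_0}e^{-cD}\ll1/B$. Summing over such intervals gives \eqref{dec2}.
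\end{proof}

Call $a\ge0$ \emph{central} if $[a-a^0,b]=o(\|b\|)$ uniformly in $b$. For central $a$ and a suitable $c_1>0$, the bound $a_p^0p^{-\beta}\gg v_p$ and Taylor's formula give
\begin{equation}\label{saddle}
\frac{|F_a(\beta+it)|}{F_a(\beta)}\ll e^{-3c_1D(t)}\quad(t\in\mathbb R),\qquad\frac{F_a(\beta+it)N^{it}}{F_a(\beta)}\sim e^{-B^2t^2/2}\quad(Bt\ll1).
\end{equation}
Let $\lambda$ be the probability measure proportional to $e^{-c_1D}d\kappa$. By Lemma~\ref{decay}, the normalizing factor is $\asymp H$, and $\lambda(|t|>A/B)\ll1/A+o(1)$. Hence $Z(a)\sim N^\sigma F_a(\beta)/(\sqrt{2\pi}H)$, and
\begin{equation}\label{gauss}
|d\mu_a|\ll e^{-2c_1D}d\lambda,\qquad\int\Big|d\mu_a-\frac{Be^{-B^2t^2/2}}{\sqrt{2\pi}}\,dt\Big|=o(1).
\end{equation}
We also have $\|q^{-it}-1+it\log q\|=o(1)$ for $Bt\ll1$. It now follows from \eqref{mu} that
\begin{equation}\label{weights}
0\le q^\beta W_q(a)\le2,\qquad q^\beta W_q(a)\sim1\ \text{ if }\log q=o(B),\qquad\|q^\beta W_q(a)-1\|=o(1).
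\end{equation}
In particular, $W(a)$ is regular.

\begin{lemma}\label{central}
The sequence $a^*$ is central, and $\M^{1/(2k)}\sim\N$.
\end{lemma}

\begin{proof}
For $\hat\nu\ge0$ we have
\[\Phi(\nu)=G(\beta)+\log\frac{Z(\hat\nu)}{F_{\hat\nu}(\beta)}-\frac{\Ent(\nu|\nu_0)}{2k},\]
so $e^{\Phi(\nu_*)}\ge e^{\Phi(\nu_0)}\sim\N$. Write $\Ent(\nu_*|\nu_0)=kR^2$. Lemma~\ref{subg} and the positivity of $a^*$ give
\[\frac{|F_{a^*}(\beta+it)|}{F_{a^*}(\beta)}\le\min\big(1,e^{-cD(t)+CR^2}\big)\le e^{-c'D(t)+R^2/4}.\]
Thus $e^{\Phi(\nu_*)}\ll\N e^{-R^2/4}$, which forces $R\ll1$. For $Bt\ll1$ we have $\|\cos(t\log q)-1\|=o(1)$, so the quotient on the left is then asymptotic to $e^{-B^2t^2/2}$. Hence $e^{\Phi(\nu_*)}\le(1+o(1))\N e^{-R^2/2}$. Therefore $R=o(1)$, and Lemma~\ref{subg} completes the proof.
\end{proof}

The next lemma allows us to discard orbits that stay inside a very unlikely set. Write $F(t):=|F_z(\beta+it)|$.

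\begin{lemma}\label{orbit}
There are constants $C_1,C_2$ such that, if $\nu_0(\mathcal B)\le e^{-C_1k}$, then
\[\E\big(|Z|^{2k};\ z^t\in\mathcal B\text{ for all }|t|\le C_2\sigma\big)\le(\N/2)^{2k}.\]
\end{lemma}

\begin{proof}
For any event $\mathcal B$, put $F_{\mathcal B}(t):=F(t)\mathbf 1_{\mathcal B}(z^t)$. The density of $\nu_0$ is $(F(0)e^{-G(\beta)})^{2k}$. Under $\nu_0$, the variable $\log(F(t)/F(0))$ has mean at most $-cD(t)$. For a small constant $\theta>0$, Lemma~\ref{subg}, Cauchy--Schwarz, and invariance under the flow therefore give
\[\big\|F_{\mathcal B}(t)^{1-\theta}F(\tau)^\theta\big\|_{2k}\le Le^{-cD(t-\tau)},\qquad L:=\nu_0(\mathcal B)^{1/(4k)}e^{G(\beta)}.\]
Let $r=\lfloor2k\rfloor$. With indices modulo $r$, we have $\prod_iF_{\mathcal B}(t_i)=\prod_iF_{\mathcal B}(t_i)^{1-\theta}F(t_{i+1})^\theta$. The inequalities of Minkowski and H\"older in $L^{2k/r}$ yield
\[\Big\|\int_{|t|\ge T}F_{\mathcal B}\,d\kappa\Big\|_{2k}^r\le L^r\tr\mathcal K^r\le L^r\|\mathcal K\|^{r-2}\|\mathcal K\|_{\rm HS}^2,\]
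where $\mathcal K$ is the operator with kernel $e^{-cD(t-\tau)}$ on $L^2(\{|t|\ge T\},\kappa)$.

For $T\ll\sigma$, Schur's test and \eqref{dec2} give $\|\mathcal K\|\ll1/(B(\sigma+T))$. Restricting by symmetry to $|\tau|\ge|t|$ and using \eqref{dec2} again, we get $\|\mathcal K\|_{\rm HS}\ll1$. Since $H\ll k$, the $L^{2k}$ norm above is $O(L/(B(\sigma+T)))$. We use this in \eqref{perron}, once for $\mathcal B$ with $T=0$, and once for the whole torus with $T=C_2\sigma$. The $2k$th root of the expectation in the lemma is then $O(\N(e^{-C_1/4}+1/C_2))$.
\end{proof}

We turn to the fluctuations about $a^*$. Set
\[Y(\tau):=[z-a^*,q^{-i\tau}-1],\qquad\xi:=[z-a^*,\log q]/B,\]
and, with a small constant $c_0>0$,
\[\R(z):=k^{-1/2}+|\xi|+\sup_{|\tau|\le1/\ell}\frac{|Y''(\tau)|}{\sqrt m\,\ell^2}+\Big(\frac1{c_0k}\log\int e^{c_0k|Y|^2/D}d\lambda\Big)^{1/2}.\]
Write $\E_*$ for expectation under $\nu_*$. Bounding $\sup|Y''|$ by $|Y''(0)|+\int_{-1/\ell}^{1/\ell}|Y'''|$, we get from Lemmas~\ref{subg} and \ref{decay} that
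\begin{equation}\label{Rtail}
\E_*e^{ck\R^2}\ll1.
\end{equation}
By definition, $\lambda(|Y|^2/D>\R^2+x)\le e^{-c_0kx}$ and $\R^2\ge1/k$. Also $|Y|\le c_1D/2+C|Y|^2/D$. So for $\R\ll1$, $r\in\{0,1,2\}$, and any measurable $E$, Cauchy--Schwarz gives
\begin{equation}\label{Ytail}
\int_E|Y|^re^{|Y|-c_1D}d\lambda\ll\R^r\lambda(E)^{1/2}.
\end{equation}

\begin{lemma}\label{expand}
Uniformly for $\R\ll1$ and $t\ll\sigma$,
\[\log\frac{|Z(z^{-t})|}{Z(a^*)}=\mre\sum_q\frac{W_q(a^*)}j\big(z(q)-a^*_q\big)-\frac{\mre(\xi^2)}2-\frac12\log\Big(1+\frac{t^2}{\sigma^2}\Big)+o\Big(\R^2+\frac{t^2}{\sigma^2}\Big).\]
\end{lemma}

\begin{proof}
Let $I(t):=\int F_{a^*}(\beta+i\tau)N^{i\tau}\varphi(\sigma+i\tau+it)\,d\tau$, and let $\mu^t$ be the integrand divided by $I(t)$. By \eqref{perron},
\[\frac{|Z(z^{-t})|}{Z(a^*)}=\Big|\frac{I(t)}{I(0)}\,e^{[z-a^*,1]}\int e^Yd\mu^t\Big|.\]
By \eqref{saddle}, $I(t)/I(0)\sim\sigma/(\sigma+it)$ and $\mu^t$ satisfies \eqref{gauss}. This remains true for complex $t\ll\sigma$ with $|\mim t|\le\sigma/2$. For $B\tau\ll1$ we have $Y(\tau)=-i\xi B\tau+o(\R)$, and \eqref{Ytail} controls the other $\tau$. Hence
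\[\int Y\,d\mu^t=o(\R),\qquad\int(e^Y-1-Y)\,d\mu^t=e^{-\xi^2/2}-1+o(\R^2),\]
so that $\int e^Yd\mu^t=\exp(\int Yd\mu^t-\xi^2/2+o(\R^2))$.

Cauchy's estimate in $t$ gives $\int Yd\mu^t=\int Yd\mu+o(\R|t|/\sigma)$. Since $|I(t)|$ is even on the real line, it also gives $\log|I(t)/I(0)|=-\frac12\log(1+t^2/\sigma^2)+o(t^2/\sigma^2)$. By \eqref{mu}, $[z-a^*,1]+\int Yd\mu$ is the sum in the lemma.
\end{proof}

\begin{lemma}\label{clt}
Under $\nu_*$, the variables $\sqrt{2k}\mre\xi$ and $\sqrt{2k}\mim\xi$ are asymptotically independent and normal. Their variances are $V+o(1)$ and $1+o(1)$, where $V:=G''(\beta)/B^2-1$ satisfies $0\le V\ll1$.
\end{lemma}

\begin{proof}
The variables are uncorrelated by symmetry. They are sums of independent centered terms whose fourth moments add up to $O(B^{-4}\sum_pv_p\log^4p)=o(1)$, so Lyapunov's theorem applies. Under $\nu_0$ the variances are exactly $V$ and $1$, by differentiation of $G'$ and by \eqref{ward}. They are bounded by Lemma~\ref{subg}.

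For $\log p\le A\ell$ with $A$ fixed, \eqref{weights} shows that passing from $\nu_0$ to $\nu_*$ multiplies $U_p$ by $1+o(1)$. This changes the contribution of $p$ to either variance by $o(v_p\log^2p/B^2)$. The other primes contribute $O(1/A)$ under both measures, by Lemma~\ref{decay}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{size} in case {\rm(a)}]
Put $s_0:=2/(B\sqrt k)$ and $\mathcal G:=\{\R\le R_1,\ |\mim\xi|\le k^{-1/2}\}$, where $R_1$ is a large constant. We first show that
\begin{equation}\label{gauge}
\Psi_k(N)=\frac{1+o(1)}{s_0}\int_{|t|\le2C_2\sigma}\E\big(|Z(z^{-t})|^{2k};\mathcal G\big)\,dt+O\big((\N/2)^{2k}\big).
\end{equation}
The integral equals $\E(|Z|^{2k}\Theta)$, where $\Theta(z)$ is the measure of $\{|t|\le2C_2\sigma:z^t\in\mathcal G\}$. If $\R(z)\ll1$ and $Bs\ll1$, then
\begin{equation}\label{speed}
\frac d{ds}\mim\xi(z^s)=-\frac1B\mre[z,q^{-is}\log^2q]=-(1+o(1))B.
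\end{equation}

Suppose that $z,z^s\in\mathcal G$ and $2/B\le|s|\le4C_2\sigma$. By \eqref{dec1}, \eqref{saddle}, and \eqref{Ytail},
\[\int_{|\tau|\le5C_2\sigma}F(\tau)(1+B|\tau|)\,d\tau\ll F(0)/B,\]
while $F(\tau)\asymp F(s)$ for $|\tau-s|\le1/B$. Thus $B|s|F(s)\ll F(0)$. By symmetry $B|s|F(0)\ll F(s)$, so $Bs\ll1$. Now \eqref{speed} shows that $\Theta\le(1+o(1))s_0$ everywhere.

For the reverse inequality, let $\mathcal B$ consist of those $z$ for which either $\R(z)>R_0$, or $\R(z^s)>R_1$ on a subset of $\{|s|\le2R_0/B\}$ of measure exceeding $s_0/k$. The law of $z^s$ under $\nu_0$ has density proportional to $\exp(2k\mre[z-a^*,q^{is}-q^\beta w^*_q])$ with respect to $\nu_*$. The normalizing integral is at least $1$ by Jensen's inequality. Hence Lemma~\ref{subg}, \eqref{Rtail}, and Cauchy--Schwarz give
\[\nu_0\big(\R(z^s)>R\big)\ll\exp\big(Ck(1+B^2s^2)-ckR^2\big).\]
Choosing first $R_0$ and then $R_1$, we get $\nu_0(\mathcal B)\le e^{-C_1k}$ from Markov's inequality. If $z^t\notin\mathcal B$ for some $|t|\le C_2\sigma$, then \eqref{speed} gives $\Theta(z)\ge(1-o(1))s_0$. So \eqref{gauge} follows from Lemma~\ref{orbit}.

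We insert \eqref{change} and Lemma~\ref{expand} in \eqref{gauge}. The linear terms cancel by \eqref{EL}. Since $-k\mre(\xi^2)\le1$ on $\mathcal G$, the bound \eqref{Rtail} lets us drop the error term of Lemma~\ref{expand}. Lemmas~\ref{central} and \ref{clt} then yield
\begin{equation}\label{resultA}
\Psi_k(N)\sim\frac{\M}{s_0}\cdot\sigma\sqrt{\frac\pi k}\cdot\E_*\big(e^{-k\mre(\xi^2)};|\mim\xi|\le k^{-1/2}\big)\sim\frac{\M H}{\sqrt{1+V}}.
\end{equation}

It remains to prove that $\D\sim(1+V)/H^2$. Let $\Sigma$ be either covariance matrix. The operator $\mathbf K:=2kK\Sigma$ is self-adjoint for the inner product $\langle x,x'\rangle:=2kx^T\Sigma x'$, whose norm is $O(\|q^\beta x_q\|)$ by Lemma~\ref{subg}. It is the covariance operator under $\mu$ of $\mathbf b(t):=(q^{-\beta}(q^{-it}-1))_q$. Put $\mathbf e:=(q^{-\beta}\log q/B)_q$. The norm of $\mathbf b(t)$ is $O(\sqrt{D(t)})$, and $\mathbf b(t)=-iBt\,\mathbf e+o(1)$ for $Bt\ll1$. So \eqref{gauss} gives
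\begin{equation}\label{rankone}
\mathbf K=-\mathbf e\otimes\mathbf e+o(1)\quad\text{in trace norm}.
\end{equation}
By Lemma~\ref{clt}, the first factor of $\D$ is $1+V+o(1)$.

For $\Sigma=\Sigma^{\rm im}$ we have $\langle\mathbf e,\mathbf e\rangle\sim1$, and we need exact identities. Let $\mathbf e':=(w_q^*\log q/B)_q=\mathbf e+o(1)$. As functions of $s=\beta+it$, put $L:=-F_{a^*}'/F_{a^*}$ and $\chi:=-(\varphi'/\varphi)(s-1/2)$. Integration by parts gives
\[\Cov_\mu(\psi,L+\chi)=\int\psi'\,d\mu\qquad\text{for }\psi=q^{-s}\text{ and }\psi=\chi.\]
We have $\chi\ll1/\sigma$ and $\chi'\ll1/\sigma^2$ on the whole line, while $\chi\sim1/\sigma$ and $\chi'\sim-1/\sigma^2$ for $Bt\ll1$. By \eqref{ward}, $\mathbf K\mathbf e'=\Cov_\mu(\mathbf b,L)/B$. Therefore
\begin{align*}
(I+\mathbf K)\mathbf e'&=-B^{-1}\Cov_\mu(\mathbf b,\chi)=o(1/H),\\
\langle(I+\mathbf K)\mathbf e',\mathbf e'\rangle&=-B^{-2}\Cov_\mu(L,\chi)=B^{-2}\Big(\Cov_\mu(\chi,\chi)-\int\chi'd\mu\Big)\sim H^{-2}.
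\end{align*}
By \eqref{rankone}, the compression of $\mathbf K$ to the orthogonal complement of $\mathbf e'$ has trace norm $o(1)$. Taking the Schur complement, we get $\det(I+\mathbf K)\sim H^{-2}$. With \eqref{resultA} and Lemma~\ref{central}, this proves both theorems in case (a).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{size} for small $u$}\label{secB}
Suppose now that $u\le(\log\log k)^2$. We apply Section~\ref{tools} with $\beta=1$, and keep only the coordinates $q\le N$, as the others do not affect $Z$. Put
\[\Lambda:=\exp\big((\log\log k)^4\big)=k^{o(1)},\qquad\dist(a,a'):=\sum_q\frac{|a_q-a'_q|}q.\]
Both $\log N$ and $1/\rho(2u)$ are at most $\Lambda^{o(1)}$. For sequences bounded by $1$, differentiation gives $|Z_x(a)-Z_x(a')|\le2\sqrt x\dist(a,a')$.

Hildebrand's theorem \cite{Hil} states that the number of $n\le y^v$ with $P(n)\le y$ is
\[y^v\rho(v)\Big(1+O\Big(\frac{\log(v+1)}{\log y}\Big)\Big),\qquad1\le v\le\exp\sqrt{\log y}.\]
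We also use $0\le-\rho'(v)/\rho(v)\ll\log(v+2)$; see \cite[Ch.~III.5]{Ten}. By partial summation,
\[\sum_{n\le x,\ P(n)\le y}n^{-1/2}\asymp\sqrt x\,\rho\Big(\frac{\log x}{\log y}\Big)\qquad(1\le x\le N,\ y\ge k^{3/4}).\]
The ratio of the two sides tends to $2$ if $x\to\infty$, and the sum changes by a factor $1+o(1)$ as $y$ varies in $[k/\Lambda,k\Lambda]$.

Let $\mathcal C$ be the convex set of sequences $0\le a_q\le1$ with
\begin{equation}\label{setC}
\sum_{q:\ p\le k/\Lambda}\frac{1-a_q}q+\sum_{q:\ p>k\Lambda}\frac{a_q}q\le\Lambda^{-1/3}.
\end{equation}
Its diameter is $O(\log\Lambda/\log k)$. Since $Z_x$ increases with each coordinate, we have for $a\in\mathcal C$
\begin{equation}\label{inC}
Z_x(a)\sim\sum_{n\le x,\ P(n)\le k}n^{-1/2}\quad(1\le x\le N),\qquad W_d(a)\asymp\omega_d.
\end{equation}
The bound for $\rho'/\rho$ shows that $\omega$ is regular, and that
\begin{equation}\label{omega}
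1\le\frac{d\,\omega_{dn}}{\omega_n}\le\min\big(\Lambda^{o(1)},(u+2)^{C\log d/\log k}\big)\qquad(dn\le N).
\end{equation}

The main step is a stability estimate in which $\hat\nu$ may be complex.

\begin{lemma}\label{stable}
Let $\varepsilon:=k^{-1/5}$. Every probability measure $\nu$ with $\Phi(\nu)\ge\Phi(\nu_*)-\varepsilon$ satisfies $\dist(\hat\nu,a^*)\le k^{-1/10+o(1)}$. Moreover, $a^*\in\mathcal C$ and $\Ent(\nu_*)=o(k)$.
\end{lemma}

\begin{proof}
Call $p$ \emph{small} if $p\le k^{3/4}$ and \emph{middle} if $k^{3/4}<p\le k^2$. The least entropy of a law on $\mathbb T$ whose mean has modulus $r$ is $J(r):=\sup_x(xr-\log I_0(x))$, where $I_0$ is the modified Bessel function. It is attained by a density $e^{x\cos\theta}/I_0(x)$. We have $J(r)\ge r^2$, $J(1-1/k)\ll\log k$, and $J(r)\to\infty$ as $r\to1$.

Consider sequences $r$ with $r_q=1$ at the powers of small primes, $0\le r_p<1$ at the middle primes, and $r_q=0$ elsewhere. Let $r^*$ maximize
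\[\phi(r):=\log Z(r)-\frac1{2k}\sum_{p\text{ middle}}J(r_p).\]
For all such $r$ we have $\sqrt N\Lambda^{-o(1)}\le Z(r)\le2\sqrt N$. We test $\Phi$ on the product of the optimal laws with mean $1-1/k$ at small primes and mean $r_p^*$ at the others. This gives $\Phi(\nu_*)\ge\phi(r^*)-\varepsilon$.

Let $a=\hat\nu$. It follows that $\sum_pJ(|a_p|)\le\Ent(\nu)\le k\log\Lambda$, and so
\begin{equation}\label{large}
\sum_{p>x}\frac{|a_p|}p\ll\Big(\frac{k\log\Lambda}x\Big)^{1/2}.
\end{equation}
Let $a'$ agree with $a$ at the powers of small primes and at the middle primes, and vanish elsewhere. Take $r_p=|a_p|$ at the middle primes. Then $\dist(a,a')\le k^{-1/2+o(1)}$ and $|Z(a')|\le Z(r)$. Also $\Phi(\nu)\le\phi(r)+\log(|Z(a')|/Z(r))+\varepsilon$. Hence
\begin{equation}\label{two}
\phi(r)\ge\phi(r^*)-3\varepsilon,\qquad|Z(a')|\ge(1-3\varepsilon)Z(r).
\end{equation}

\emph{The moduli.} Raise $r_p$ to $1-1/k$ at each middle prime $p\le k/\Lambda$ where it is smaller. This adds $O(1/\Lambda)$ to the entropy term of $\phi$, while $\partial\log Z/\partial r_p\ge\Lambda^{-o(1)}/p$ throughout. So the first sum in \eqref{setC} is at most $\Lambda^{-1+o(1)}$ for $r$. The second is at most $\Lambda^{-1/2+o(1)}$ by \eqref{large}. The same reasoning applies to $r^*$. Thus $r,r^*\in\mathcal C$, and $\Delta:=\dist(r,r^*)\ll\log\Lambda/\log k$.

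At the maximum we have $x_p:=J'(r_p^*)=2kW_p(r^*)\gg k/p$. Since $(\log I_0)''(x)\ll(1+x)^{-2}$, the definition of $J$ gives, for $|s|\le x_p/2$,
\[J(r_p)-J(r_p^*)-x_p(r_p-r_p^*)\ge s(r_p-r_p^*)-\frac{Cs^2}{(1+x_p)^2}.\]
Take $s=\pm\Delta\sqrt{\log k}\cdot k/p$ and sum over the middle primes. As $\sum_p\min(1,k^2/p^2)\ll k/\log k$, the sum is at least $k\Delta^2(\sqrt{\log k}-C)$. By \eqref{inC} and \eqref{omega}, the second derivative of $\log Z$ along the segment from $r^*$ to $r$ is at most $C(u+2)^C\Delta^2$. Therefore $\Delta^2\le\phi(r^*)-\phi(r)\le3\varepsilon$.

\emph{The phases.} For $|x|<1$, the function $\exp(-\int\log(1-z(p)x)\,d\nu)$ has real part greater than $1/2$, because the logarithm maps that half-plane onto a convex set. By Herglotz's theorem, it is an average of functions $(1-gx)^{-1}$ with $|g|=1$. Hence there is a random unimodular completely multiplicative $g$ with $f_{a'}(n)=f_r(n)\E g(n)$ for $n\le N$; at the middle primes we take $g(p)$ to be the phase of $a_p$. By \eqref{two}, there is a unimodular constant $\zeta$ with
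\[\sum_{n\le N}f_r(n)\E|g(n)-\zeta|^2\ll\varepsilon N.\]

For $d\le N$, let $E(d)$ be the average of $\E|g(dn)-\zeta|^2$ over the $n\le N/d$ composed of small primes. There are at least $k^{-o(1)}N/d$ such $n$. An integer up to $N$ has at most $k^{o(1)}$ divisors $d$ with $\Omega(d)\le3$, where $\Omega$ counts prime factors with multiplicity. Consequently
\[\sum_{\Omega(d)\le3}\frac{f_r(d)E(d)}d\le k^{o(1)}\varepsilon,\qquad\E|g(d)-g(d')|^2\le k^{o(1)}\big(E(d)+E(d')\big)\quad\Big(\frac14\le\frac d{d'}\le4\Big).\]
For $x=N/2^i\in[1,2k^2]$ with $i\ge0$, let $\mathcal A_x$ be the set of products of at most three small primes that lie in $(x/2,x]$. Then $|\mathcal A_x|\ge xk^{-o(1)}$, and the last of these $O(\log k)$ sets is $\{1\}$. The mean of $\E|g(d)-g(d')|^2$ over two consecutive sets is at most $k^{o(1)}\varepsilon$. By the triangle inequality, so is the mean of $\E|g(d)-1|^2$ over each set. Comparing each prime in $(x/2,x]$ with the elements of $\mathcal A_x$, we conclude that
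\[\sum_p\frac{r_p}p\,\E|g(p)-1|^2\le k^{o(1)}\varepsilon.\]
At middle primes $|a_p-r_p|=r_p|g(p)-1|$. At small primes $|a_{p^j}-1|^2\le j^2(2-2\mre a_p)=j^2\E|g(p)-1|^2$. So Cauchy--Schwarz gives $\dist(a',r)\le k^{o(1)}\sqrt\varepsilon$.

We have shown that $\dist(\hat\nu,r^*)\le k^{-1/10+o(1)}$. This applies to $\nu_*$ too, which proves the first assertion and shows that $a^*\in\mathcal C$. Finally, take $r_p=1-1/k$ at the middle primes up to $k/\Lambda$ and $r_p=0$ beyond. Then $\phi(r)=\log Z(a^*)+o(1)$ by \eqref{inC}, and hence $\Ent(\nu_*)=o(k)$.
\end{proof}

In this section, let $|\cdot|_r$ denote the norm of $L^r(\kappa/\kappa(\mathbb R))$. Let $\mathcal H$ be the real Euclidean space spanned in $L^2$ by the functions $q^{-it}$ and $iq^{-it}$. Put
\[X_a(t):=\sum_q\frac{a_q-a^*_q}{jq^{1+it}},\qquad X:=X_z,\qquad\delta:=k^{-1/11},\qquad\alpha:=1/100.\]
The density of $\mu$ with respect to $\kappa/\kappa(\mathbb R)$ is bounded by $k^{o(1)}$, and so is $e^{|X_a|}$ when $|a_q|\le1$. Hence \eqref{mu} gives $|Z(a)-Z(a')|\le k^{o(1)}Z(a^*)|X_a-X_{a'}|_2$. When $|X_a|_2\le\delta$, it also gives
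\begin{equation}\label{taylor}
\log\frac{|Z(a)|}{Z(a^*)}=\mre\sum_q\frac{w_q^*}j(a_q-a_q^*)+\frac14\langle QX_a,X_a\rangle+O\big(k^{o(1)}|X_a|_3^3\big).
\end{equation}
Here $Q$ is the symmetric operator with $\langle Qx,x\rangle=2\mre\Cov_\mu(x,x)$, so $\|Q\|\le k^{o(1)}$. Let $S$ be the covariance operator of $\sqrt kX$ under $\nu_*$. Then $\D=\det(I-SQ)$. Since $w^*$ is regular, Lemma~\ref{subg} gives
\begin{equation}\label{X4}
\tr S\le k^{o(1)},\qquad\E_*\exp\big(k^{1-\alpha}|X|_4^2\big)\ll1.
\end{equation}

\begin{lemma}\label{cover}
We have $\E(|Z|^{2k};|X|_2>\delta)\le\M\exp(-k^{3/4})$.
\end{lemma}

\begin{proof}
The vector $X$ lies in a dilate by $k^{o(1)}$ of the convex hull of the unit vectors $\pm q^{-it}$, $\pm iq^{-it}$. Following Maurey, we approximate each point of the hull by an average of $\lceil\sqrt k\rceil$ randomly sampled vertices. This covers the range of $X$ by $\exp(k^{1/2+o(1)})$ closed balls of radius $k^{-1/4+o(1)}$.

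Let $\mathcal O$ be a ball of positive probability that meets $\{|x|_2>\delta\}$, and let $\nu$ be $\mathbb P$ conditioned on $X\in\mathcal O$. Then $\Ent(\nu)=-\log\mathbb P(X\in\mathcal O)$, and $X_{\hat\nu}\in\mathcal O$ by convexity. Thus $\dist(\hat\nu,a^*)\ge\delta/2$, and Lemma~\ref{stable} gives
\[\|Z\mathbf 1_{X\in\mathcal O}\|_{2k}\le e^{\Phi(\nu)}+k^{-1/4+o(1)}Z(a^*)\le e^{\Phi(\nu_*)-\varepsilon/2}.\]
Raise this to the power $2k$ and sum over the balls.
\end{proof}

Extend the inner product bilinearly to the abstract complexification of $\mathcal H$. For $h$ in that space, let $|h|_*$ be the largest of the numbers $|\langle h,q^{-it}\rangle|$ and $|\langle h,iq^{-it}\rangle|$.

\begin{lemma}\label{mgf}
For $|h|_*\le c$, the function $\E_*e^{k\langle h,X\rangle}$ has an analytic logarithm, which equals
\[\frac k2\langle Sh,h\rangle+O\big(k^{1+o(1)}|h|_*^3\big).\]
\end{lemma}

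\begin{proof}
Put $x:=kw_p^*$. The factor belonging to $p$ is a nonzero multiple of $\int_{-\pi}^\pi e^{-U_p-\psi}d\theta$, where $\psi$ is a trigonometric polynomial. In the strip $|\mim\theta|\le1/10$ we have $U_p\ll x$ and $\psi\ll cx$. Since $U_p''(0)\ge2x$, the function $U_p+\psi$ has a critical point $\theta_0=O(c)$. For real $|\theta|\le\pi$, Taylor's formula gives
\[(U_p+\psi)(\theta_0+\theta)-(U_p+\psi)(\theta_0)=U_p(\theta)+O(cx\theta^2).\]
Shift the contour by $\theta_0$, using periodicity. As $U_p(\theta)\asymp x\theta^2$, the integral is a nonzero multiple of $1+O(c)$, so it does not vanish for small $c$.

The logarithm of the factor has real part at most $Ck/p$. After halving $c$, the Borel--Carath\'eodory inequality bounds its third order Taylor remainder by $O(k|h|_*^3/p)$. Now sum over $p$.
\end{proof}

\begin{lemma}\label{gap}
The largest eigenvalue $\gamma$ of $S^{1/2}QS^{1/2}$ is at most $1-k^{-o(1)}$. Consequently $\D>0$, $|\log\D|\le k^{o(1)}$, and $\det(I-\theta SQ)\sim\D$ for $|\theta-1|\le2k^{-\alpha}$.
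\end{lemma}

\begin{proof}
We may assume $\gamma\ge1/2$. Choose $h\in\mathcal H$ with $QSh=\gamma h$ and $\langle Sh,h\rangle=1$. Then $|h|_2\le k^{o(1)}$ and $|Sh|_2\ge k^{-o(1)}$. Fix a small $\eta>0$, put $s=k^{-1/10+\eta}$, and let $\nu$ be proportional to $e^{ks\langle h,X\rangle}\nu_*$. Differentiating Lemma~\ref{mgf} by Cauchy's formula, we get
\[X_{\hat\nu}=sSh+O(k^{o(1)}s^2),\qquad\Ent(\nu|\nu_*)=\tfrac12ks^2+O(k^{1+o(1)}s^3).\]
By Lemma~\ref{subg}, $\sup_t|X_{\hat\nu}(t)|\le k^{o(1)}s$. So \eqref{change} and \eqref{taylor} give
\[\Phi(\nu)-\Phi(\nu_*)=\tfrac14(\gamma-1)s^2+O(k^{o(1)}s^3).\]
Since $\dist(\hat\nu,a^*)\ge sk^{-o(1)}$, the left side is less than $-\varepsilon$ by Lemma~\ref{stable}. Hence $1-\gamma\ge k^{-2\eta}$, and $\eta$ is arbitrary. The remaining assertions follow because $S^{1/2}QS^{1/2}$ has trace norm at most $k^{o(1)}$.
\end{proof}

\begin{lemma}\label{HS}
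For $|\theta-1|\le2k^{-\alpha}$ we have $\E_*\big(e^{\theta k\langle QX,X\rangle/2};|X|_2\le\delta\big)\sim\D^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\tilde S:=S+k^{-\alpha}I$, $\Pi:=S\tilde S^{-1}$, and $M:=\theta\tilde S^{1/2}Q\tilde S^{1/2}$. Let $M_\pm$ be the positive and negative parts of $M$, and $\sqrt M:=\sqrt{M_+}+i\sqrt{M_-}$. Since $\|\tilde S^{1/2}-S^{1/2}\|\le k^{-\alpha/2}$, Lemma~\ref{gap} gives $\|M_+\|\le1-k^{-o(1)}$. Let $g$ be a standard Gaussian vector in $\mathcal H$, and $h:=(k\tilde S)^{-1/2}\sqrt M\,g$. Then
\begin{equation}\label{HSid}
e^{\theta k\langle QX,X\rangle/2}=\E_ge^{k\langle h,X\rangle},\qquad k\langle Sh,h\rangle=\langle Ag,g\rangle,\qquad A:=\sqrt M\,\Pi\sqrt M.
\end{equation}
Under any centered Gaussian law for $g$ with covariance at most $k^{o(1)}I$, the numbers defining $|h|_*$ have second moment at most $k^{-1+\alpha+o(1)}$. So $\E_g\exp(k^{1-2\alpha}|h|_*^2)\ll N$. The event $\mathcal E:=\{|h|_*\le k^{-1/20}\}$ therefore fails with probability at most $\exp(-k^{0.87})$. On $\mathcal E$ the error term of Lemma~\ref{mgf} is at most $k^{1-4\alpha}|h|_*^2$. Jensen's inequality gives
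\begin{equation}\label{small}
\E_g\exp\big(k^{1-4\alpha}|h|_*^2\big)=1+o(1).
\end{equation}

We first insert $\mathcal E$ in \eqref{HSid}. If $|X|_2\le\delta$, then $\E_g|e^{k\langle h,X\rangle}|^2\le\exp(k^{0.83})$. So by Cauchy--Schwarz the error is $O(e^{-\sqrt k})$.

We next remove the condition $|X|_2\le\delta$. Let $1/r=1-k^{-\alpha}$ and $A_+:=\sqrt{M_+}\Pi\sqrt{M_+}$. Then $\|r^2A_+\|\le1-k^{-o(1)}$ and $\tr A_+\le k^{\alpha+o(1)}$. Lemma~\ref{mgf} and \eqref{small} give
\[\E_g\E_*\big(|e^{k\langle h,X\rangle}|^r;\mathcal E\big)\ll\det(I-r^2A_+)^{-1/2}\le\exp(k^{2\alpha}).\]
By \eqref{X4}, $\nu_*(|X|_2>\delta)\le\exp(-k^{0.8})$. H\"older's inequality shows that this error is also $O(e^{-\sqrt k})$. Both errors are $o(\D^{-1/2})$.

What remains is $\E_g(\exp(\frac12\langle Ag,g\rangle+\text{error});\mathcal E)$. In an eigenbasis of $M$, the entries of $\mim A$ are bounded in modulus by those of
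\[M\Pi-\Pi M=(I-\Pi)M\Pi-\Pi M(I-\Pi).\]
Since $\|(I-\Pi)\tilde S^{1/2}\|\le k^{-\alpha/2}$ and $\|\tilde S^{1/2}\Pi\|_{\rm HS}^2\le\tr S$, we get $\|\mim A\|_{\rm HS}\le k^{-\alpha/2+o(1)}$.

Reweight the law of $g$ by $\exp(\frac12\langle(\mre A)g,g\rangle)$. The new covariance $(I-\mre A)^{-1}$ is at most $k^{o(1)}I$. It preserves the positive and negative spectral subspaces of $M$, which $\mim A$ interchanges. Thus $\langle(\mim A)g,g\rangle$ has mean $0$ and variance $o(1)$ under the new law. By \eqref{small}, both the remaining expectation and $\E_ge^{\langle Ag,g\rangle/2}$ are asymptotic to $\det(I-\mre A)^{-1/2}$. The square of the latter expectation is $1/\det(I-A)$, and $\det(I-A)=\det(I-\theta SQ)\sim\D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{size} in case {\rm(b)}]
By \eqref{change}, \eqref{taylor}, and Lemma~\ref{cover},
\[\frac{\Psi_k(N)}{\M}=\E_*\big(e^{k\langle QX,X\rangle/2+\Xi};|X|_2\le\delta\big)+O\big(e^{-k^{3/4}}\big),\qquad|\Xi|\le k^{1+o(1)}\delta|X|_4^2.\]
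By \eqref{X4}, $\E_*(e^{k^\alpha|\Xi|};|X|_2\le\delta)\ll1$. Let $1/r=1-k^{-\alpha}$, and let $L(\theta)$ be the expectation in Lemma~\ref{HS}. H\"older's inequality places the expectation above between $(1-o(1))L(1/r)^r$ and $(1+o(1))L(r)^{1/r}$. Both are asymptotic to $\D^{-1/2}$, by Lemmas~\ref{gap} and \ref{HS}. This proves Theorem~\ref{main}.

Since $\log\D$ and $\Ent(\nu_*)$ are $o(k)$, we get $\Psi_k(N)^{1/(2k)}\sim Z(a^*)$. Theorem~\ref{size}(b) now follows from \eqref{inC}.
\end{proof}

\section{Proof of Corollary \ref{constant} and Theorem \ref{iter}}\label{last}

\begin{proof}[Proof of Corollary \ref{constant}]
We may assume that $N$ exceeds any prescribed function of $k$. For fixed $k$ we have $a_p^0=kp^{-\beta}+O_k(p^{-2\beta})$. The prime number theorem then shows that, as $N\to\infty$, the quantity $2\sigma\log N$ tends to the root $s$ of $k\int_0^1e^{-sx}dx=1$. This root is $k+O(e^{-k/2})$. In the same way, up to factors $1+O(e^{-ck})$,
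\[H^2=\frac k4,\qquad\N^{2k}=A_k\Big(\frac2{\pi k}\Big)^k\Big(\frac{e\log N}k\Big)^{k^2},\qquad\frac{F_{a^0}(\beta+ix/B)}{F_{a^0}(\beta)}=\Big(1+\frac{ix}{\sqrt k}\Big)^{-k}\]
for $|x|\le k$.

By Lemma~\ref{decay}, we may restrict \eqref{perron} to $t=x/B$ with $|x|\le k^{1/8}$. There, the integrand for $Z(a^0)$ divided by its value at $0$ is, up to terms of higher order,
\[\exp\Big(-\frac{x^2}2+\frac{ix^3}{3\sqrt k}+\frac{x^4}{4k}\Big)\Big(1-\frac{2ix}{\sqrt k}-\frac{4x^2}k\Big).\]
Its integral is $\sqrt{2\pi}\,(1-25/(12k)+o(1/k))$, so $e^{2k\Phi(\nu_0)}\sim e^{-25/6}\N^{2k}$. The first two moments of $x$ under $\mu_{a^0}$ are asymptotic to $-i/\sqrt k$ and $1$. With $l_q:=k\log q/\log N$, formula \eqref{mu} therefore gives
\[b_q:=q^\beta W_q(a^0)-1=-\frac{l_q+l_q^2/2}k+o\Big(\frac{l_q+l_q^3}k\Big).\]

Lemmas~\ref{expand} and \ref{clt} and formula \eqref{gauge} hold, with the same proofs, when $\nu_0$ replaces $\nu_*$. The linear terms now leave the factor $e^{\xi_1}$, where $\xi_1:=2k\mre[z-a^0,b]$. All moments of this factor are bounded, by Lemma~\ref{subg}. With $\xi_2:=\sqrt{2k}\mre\xi$, the computation in \eqref{resultA} becomes
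\[\Psi_k(N)\sim e^{2k\Phi(\nu_0)}H\int e^{\xi_1-\xi_2^2/2}\,d\nu_0.\]
Indeed, Lyapunov's theorem applies jointly to $\xi_1$, $\xi_2$, and $\sqrt{2k}\mim\xi$, and the last variable is uncorrelated with the first two.

For real polynomials $f,g$ without constant term, the covariance of $\mre[z,f(l_q)]$ and $\mre[z,g(l_q)]$ tends to $\frac12\int_0^\infty f(l)g(l)e^{-l}\,dl/l$. So $\xi_1$ and $\xi_2$ have limiting variances $9$ and $1$ and limiting covariance $-2\sqrt2$. The last integral thus tends to $e^{5/2}/\sqrt2$. Since $5/2-25/6=-5/3$, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iter}]
Put $\theta:=1/\log k$ and $T(w):=W(\hat\nu_w)$. With $K$ and $\Sigma^{\rm re}$ formed at $\nu_w$, the derivative of $T$ is $2kK\Sigma^{\rm re}$, and the gradient of $2k\Phi(\nu_w)$ is $4k^2\Sigma^{\rm re}(T(w)-w)$. We show that each step reduces the distance to the fixed point $w^*$ by the factor $1-\theta/3$, in a suitable norm.

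In case (a), consider the convex set of $w$ with $0\le w_q\le2q^{-\beta}$ for all $q$ and $w_p\ge p^{-\beta}/2$ for $p\le y$. These weights are regular. Jensen's inequality gives $\Ent(\nu_w|\nu_0)\le2k[\hat\nu_w-a^0,q^\beta w_q-1]$. So if $\|q^\beta w_q-1\|=o(1)$, then $\hat\nu_w$ is central by Lemma~\ref{subg}, and $T(w)$ lies in the same convex set by \eqref{weights}. The proof of \eqref{rankone} gives
\[T'(w)x=-\langle x,\mathbf e\rangle\mathbf e+o(\|q^\beta x_q\|),\qquad0\le\langle\mathbf e,\mathbf e\rangle\ll1,\]
with the error measured in the norm $x\mapsto\|q^\beta x_q\|$. Decompose $x=s\mathbf e+x'$ orthogonally for this norm, and use the equivalent norm $|s|+C\|q^\beta x_q'\|$ with $C$ large. Then $(1-\theta)I+\theta T'(w)$ has norm at most $1-\theta/3$. The starting point is at distance $o(1)$ from $w^*$, so the claim follows by induction.

In case (b), suppose that $w\asymp\omega$ and $a=\hat\nu_w$. Then $1-a_q\ll j^2p/k$ and $a_q\ll k\omega_p$, so $a\in\mathcal C$. Hence $T(w)\asymp\omega$ with absolute constants. Use the norm $\max_q|x_q|/\omega_q$. In a direction of norm $1$, the derivative of $a_q$ is $O(j^2k\omega_p/(1+k\omega_p)^2)$, since the angle of $z(p)$ has fourth moment $O((1+k\omega_p)^{-2})$. By \eqref{inC} and \eqref{omega},
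\[\|T'(w)\|\ll(u+2)^C\sum_{p\le k^2}\frac1p\min\Big(\frac kp,\frac pk\Big)+\frac{\Lambda}k=o(1),\]
and the claim follows again.

After $(\log k)^3$ steps, the distance to $w^*$ is $O(e^{-(\log k)^2/3})$. In both cases $2k\Phi(\nu_w)$ has Lipschitz constant at most $k^{1+o(1)}$ on the region considered, by Lemma~\ref{subg}. So it differs from $\log\M$ by $o(1)$.
\end{proof}

\end{document}
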